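\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Extinction time of a random walk between current reservoirs:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walk in $[-N,N]$ is stirred together with a system of particles
which enter near $N$ and leave near $-N$. Close to the endpoints the walk
can die, at a rate determined by the particles. De Masi, Presutti,
Tsagkarogiannis and Vares proved that it survives until time $t$ with
probability at most $c\exp\{-bN^{-2}t\}$, uniformly in $N$ and in the
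initial datum. We give a short proof, with explicit constants, which uses
only Dynkin's formula and a discrete minimum principle.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study the lifetime of a random walk in
$\La_N=[-N,N]\cap\mathbb Z$ whose environment is the symmetric exclusion
process with current reservoirs introduced in \cite{current}. In this process
particles are injected into $I_+=\{N-1,N\}$ and removed from
$I_-=\{-N,-N+1\}$, at rates of order $1/N$. The walk marks the site at which
two coupled copies of the process differ, and it dies when they come to agree.
This can happen in $I_+$ only if the other site of $I_+$ is occupied, and in
$I_-$ only if the other site of $I_-$ is empty. The difficulty is therefore
to control the environment next to the walk, which has itself been affected by
the walk.

De Masi, Presutti, Tsagkarogiannis and Vares \cite{extinction} proved that
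the survival probability decays exponentially on the time scale $N^2$. In
\cite{gap} they used the same argument to bound the rate of convergence to
the stationary measure. Their proof estimates from below, at each
sufficiently late time, the probability that $N-1$ is occupied given that the
walk is at $N$. It relies on a coupling of stirring particles with independent
ones and on the correlation bounds of \cite{truncated}, on the long time
behavior of the hydrodynamic equation \cite{stationary}, and on local limit
estimates for absorbed random walks. We know of no other proof. The difficulty
is absent for reservoirs which fix the density, since the death rate then does
not depend on the environment; see Section 2 of \cite{gap} and, for general
graphs, \cite{SS}.

The proof given here needs none of these tools. We integrate over the whole
life of the walk, so that no estimate at a fixed time is required. The mean
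time spent by the walk at a site varies by $O(N)$ across $\La_N$, and a
minimum principle on pairs of sites produces one site where it is $O(N)$.
Hence the mean lifetime is $O(N^2)$, and the exponential bound follows from
the Markov property.

The idea of following the walk and one particle as a stirring pair, at the
right boundary only, is already in Section 5 of \cite{extinction}. It is an
instance of the self-duality of symmetric exclusion
(\cite{Liggett}, Chapter VIII). Bounding exit times through the linear
relations that Dynkin's formula imposes on the occupation measure is the
approach of \cite{HRS}, and discrete maximum principles are applied to
two-point functions of boundary driven exclusion in \cite{LMO}. No result of
these works is used below.

\section{Model and results}\label{sec:model}

Fix $j>0$ and put $\la=j/(2N)$. We encode the walk and its environment in one
configuration $\xi\in\{0,1,*\}^{\La_N}$ with at most one entry $*$. The
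symbols $0$, $1$ and $*$ stand for an empty site, a particle and the walk. We
write $z$ for the position of $*$, and $z=\varnothing$ (the walk is
\emph{dead}) if there is none. The process $(\xi_t)_{t\ge0}$ has generator
$L=L_0+L_++L_-$, where
\begin{equation}\label{gen}
L_0f(\xi)=\frac12\sum_{u=-N}^{N-1}\bigl[f(\xi\circ\theta_u)-f(\xi)\bigr],
\qquad
L_\pm f(\xi)=\la\bigl[f(T_\pm\xi)-f(\xi)\bigr].
\end{equation}
Here $\theta_u$ is the transposition of the sites $u$ and $u+1$. The map
$T_+$ changes only the pair of values $(\xi(N-1),\xi(N))$, as follows:
\begin{equation}\label{table}
\begin{array}{c|ccccc|c|cc}
\text{before}&(0,0)&(1,0)&(*,0)&(0,1)&(1,1)&(0,*)&(1,*)&(*,1)\\ \hline
\text{after} &(0,1)&(1,1)&(*,1)&(1,1)&(1,1)&(*,1)&(1,1)&(1,1)
\end{array}
\end{equation}
In the first five columns the walk is not affected, in the sixth it jumps
from $N$ to $N-1$, and in the last two it dies. The map $T_-$ acts on
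$(\xi(-N+1),\xi(-N))$ by the same table with the symbols $0$ and $1$
exchanged.

With $\eta(x)=\one_{\xi(x)=1}$, this is the process $(z_t,\eta_t)$ of
Section 2 of \cite{extinction}. In the notation used there,
$L_0=L^0_{\rm env}+L^0_{\rm z}$, and the three blocks of \eqref{table} give
$L^\pm_{\rm env}$, $L^\pm_{\rm z}$ and $L^\pm_{\rm death}$, in this order.

Let $P_{\xi_0}$ and $E_{\xi_0}$ be the law and the expectation of the process
started from $\xi_0$, and let $\tau=\inf\{t:z_t=\varnothing\}$. A dead walk
stays dead. We shall prove the following statement, which is Theorem 2.1 of
\cite{extinction} with explicit constants.

\begin{theorem}\label{thm}
There are $c,b>0$, depending only on $j$, such that for all $N\ge1$, all
$\xi_0$ with $z_0\ne\varnothing$ and all $t>0$,
\begin{equation}\label{main}
P_{\xi_0}[z_t\ne\varnothing]\le c\,e^{-bN^{-2}t}.
\end{equation}
For $N\ge2$ one can take $c=e$ and $b=1/(eM)$, where $M=5(1+1/j)(1+2/j)$.
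\end{theorem}

\section{The occupation measure}\label{sec:occ}

A living walk can be brought to $N-1$ by stirring and then killed by at most
two applications of $T_+$. Since the state space is finite, it follows that
$E_{\xi_0}[\tau]<\infty$ for all $N$ and $\xi_0$. We may therefore fix
$\xi_0$ with $z_0\ne\varnothing$ and define
\begin{equation}\label{occ}
\av f=E_{\xi_0}\Bigl[\int_0^\tau f(\xi_s)\,ds\Bigr],
\qquad g(x)=\av{\one_{z=x}},\quad x\in\La_N.
\end{equation}
Dynkin's formula reads $\av{Lf}=E_{\xi_0}[f(\xi_\tau)]-f(\xi_0)$. In
particular,
\begin{equation}\label{dynkin}
-1\le\av{Lf}\le0
\qquad\text{if $f$ is an indicator function vanishing on
$\{z=\varnothing\}$}.
\end{equation}
From \eqref{dynkin} we shall deduce, in Sections \ref{sec:lip} and
\ref{sec:min}, two bounds on $g$ which hold for $N\ge2$.
\begin{itemize}
\item Whenever $|x|\le N-1$ and $y\in\La_N$,
\begin{equation}\label{lip}
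g(y)\le g(x)+2|y-x|.
\end{equation}
\item There is a site $x$, with $|x|\le N-1$, such that
\begin{equation}\label{onesite}
\la g(x)\le 3+2/j.
\end{equation}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $N\ge2$ and take $x$ as in \eqref{onesite}. Summing \eqref{lip} over $y$
and using $\sum_y|y-x|\le N(2N+1)$, we get
\[
E_{\xi_0}[\tau]=\sum_{y\in\La_N}g(y)
\le 2N(2N+1)\Bigl(\frac3j+\frac2{j^2}+1\Bigr)\le MN^2 .
\]
For $N=1$ there are finitely many initial data, so the bound
$E_{\xi_0}[\tau]\le MN^2$ holds after enlarging $M$. Markov's inequality now
gives $P_{\xi_0}[\tau>eMN^2]\le e^{-1}$ for every $\xi_0$. By the Markov
property, $P_{\xi_0}[\tau>n\,eMN^2]\le e^{-n}$ for every integer $n\ge0$.
Taking for $n$ the integer part of $t/(eMN^2)$ yields \eqref{main} with
$c=e$ and $b=1/(eM)$.
\end{proof}

\section{Proof of (\ref{lip})}\label{sec:lip}

Let $|x|\le N-1$ and let $f$ be the indicator that the walk is alive and
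$z>x$. Then $L_0f=\frac12(\one_{z=x}-\one_{z=x+1})$. The only jump to the
right that $T_+$ or $T_-$ can cause is from $-N$ to $-N+1\le x$, so
$L_\pm f\le0$. By \eqref{dynkin},
\[
-1\le\av{Lf}\le\tfrac12\bigl[g(x)-g(x+1)\bigr],
\]
that is, $g(x+1)\le g(x)+2$. The indicator of $z<x$ gives in the same way
$g(x-1)\le g(x)+2$. Adding these inequalities along the path from $x$ to $y$
proves \eqref{lip}. \qed

\section{Proof of (\ref{onesite})}\label{sec:min}

By a \emph{pair} we mean a set $A=\{x,y\}\subset\La_N$, always written with
$x<y$. Let $f_A(\xi)$ be the indicator that one site of $A$ carries the walk
and the other carries a particle, and put $h(A)=\av{f_A}\ge0$. The last two
columns of \eqref{table} show that $L\one_{z\ne\varnothing}\le-\la f_{I_+}$.
Hence, by \eqref{dynkin},
\begin{equation}\label{once}
\la h(I_+)\le1 .
\end{equation}
To pass from \eqref{once} to a bound on $g$ we use the generator of two
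stirring particles, which acts on functions $H$ of a pair by
\[
\cL H(A)=\frac12\sum_{u=-N}^{N-1}\bigl[H(\theta_uA)-H(A)\bigr].
\]

\begin{lemma}\label{lem}
If the pair $A=\{x,y\}$ does not meet $I_-$, then
\begin{equation}\label{super}
\cL h(A)\le\la h(A)\,\one_{y\ge N-1}-\la\bigl[g(x)-h(A)\bigr]\,\one_{y=N}.
\end{equation}
\end{lemma}

\begin{proof}
Since $f_A(\xi\circ\theta_u)=f_{\theta_uA}(\xi)$, we have
$\av{L_0f_A}=\cL h(A)$. As $f_A$ depends only on the values of $\xi$ in $A$,
we have $L_-f_A=0$, and also $L_+f_A=0$ unless $y\ge N-1$. We claim that
\begin{equation}\label{plus}
L_+f_A\ge-\la f_A\,\one_{y\ge N-1}
+\la\bigl[\one_{z=x}-f_A\bigr]\,\one_{y=N}.
\end{equation}
Where $f_A=1$, this holds because $L_+f_A\ge-\la\one_{y\ge N-1}$ and the
last term is not positive. Where $f_A=0$, we have $L_+f_A\ge0$, which
suffices unless $y=N$ and $z=x$. In that case $\xi(N)=0$, so $T_+$ puts a
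particle at $N$ and changes nothing else, and $L_+f_A=\la$. This proves
\eqref{plus}. By \eqref{dynkin},
$\cL h(A)+\av{L_+f_A}=\av{Lf_A}\le0$, and inserting \eqref{plus} gives
\eqref{super}.
\end{proof}

We shall compare $h$ with the function
\[
\Psi(\{x,y\})=\psi(x)+\psi(y),\qquad
\psi(u)=au+2\cdot\one_{u=N},\qquad a=4/j .
\]
The slope $a$ will keep the minimum of $h-\Psi$ away from $I_-$, and the
extra step at $N$ will compensate the first term in \eqref{super}. Since
$\Psi(\theta_uA)=\psi(\theta_ux)+\psi(\theta_uy)$, each point $v\in A$
contributes $\frac12\sum_{w\in\La_N,\,|w-v|=1}[\psi(w)-\psi(v)]$ to
$\cL\Psi(A)$. Thus
\begin{equation}\label{barrier}
\cL\Psi(A)=\one_{N-1\in A}-\Bigl(1+\frac a2\Bigr)\one_{N\in A}
\qquad\text{if }A\cap I_-=\emptyset .
\end{equation}

Among the pairs which minimize $h-\Psi$, choose one, $A=\{x,y\}$, with $y$ as
large as possible. Comparing it with $I_+$ and using \eqref{once}, we find
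\begin{equation}\label{compare}
h(A)+\bigl[\Psi(I_+)-\Psi(A)\bigr]\le h(I_+)\le\frac1\la .
\end{equation}
Both terms on the left are nonnegative, because $\psi$ is increasing.
Therefore $\la h(A)\le1$. Moreover $A$ does not meet $I_-$, since
$x\le-N+1$ would give
\[
\Psi(I_+)-\Psi(A)\ge\psi(N-1)-\psi(-N+1)=a(2N-2)\ge aN=\frac2\la ,
\]
contrary to \eqref{compare}. So \eqref{super} and \eqref{barrier} apply to
$A$.

By minimality, every term in the sum defining $\cL(h-\Psi)(A)$ is
nonnegative. Suppose that $y<N$. Then $\theta_yA=\{x,y+1\}$ is not a
minimizer, so one of these terms is strictly positive, and
\[
\one_{y=N-1}=\cL\Psi(A)<\cL h(A)\le\la h(A)\,\one_{y=N-1}\le\one_{y=N-1},
\]
a contradiction. Hence $y=N$, and
\[
-1-\frac a2\le\cL\Psi(A)\le\cL h(A)\le2\la h(A)-\la g(x)\le2-\la g(x).
\]
This says that $\la g(x)\le3+a/2=3+2/j$. Since $-N+2\le x\le N-1$,
\eqref{onesite} is proved. \qed

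\end{document}
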